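\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}

\title[Riesz transforms with drift]{A Short Proof of the Hardy Space
Estimate for Riesz Transforms with Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B30; Secondary 42B20, 42B35}
\keywords{Laplacian with drift, Hardy space, BMO space, Riesz transforms}

\begin{document}
\begin{abstract}
Bui and Ly proved that the Riesz transforms of the Laplacian with drift,
and their adjoints, map an atomic Hardy space into $L^1$. We give a short
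proof which uses no estimate for the Riesz kernels. It rests on one
interior estimate for $\cL^{-1/2}h$ on a ball where $h$ vanishes. We also
obtain the optimality of the cancellation conditions from the continuity
of a Fourier transform, and we shorten the proofs of their duality,
interpolation and commutator theorems.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Adding a constant drift to the Laplacian gives one of the simplest
diffusion operators whose natural measure grows exponentially. For
$0\ne v\in\R^n$, the operator $\cL_v=-\Delta-2v\cdot\nabla$ is
self-adjoint with respect to $d\mu_v=e^{2v\cdot x}dx$. A rotation and a
dilation bring it to the form
\[
 \cL=-\Delta-2\partial_1,\qquad d\mu=e^{2x_1}dx.
\]
For a unit vector $u$, the Riesz transform in the direction $u$ is
$R_u=\partial_u\cL^{-1/2}$, and we put $R_j=R_{e_j}$. We use the bilinear
pairing $\langle f,g\rangle=\int fg\,d\mu$. Since
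$\partial_u^*=-\partial_u-2u_1$ and $\cL$ commutes with derivatives,
\begin{equation}\label{eq:adjoint}
 R_u^*=-R_u-2u_1\cL^{-1/2}.
\end{equation}

Lohou\'e and Mustapha~\cite{LM} proved $L^p(\mu)$ estimates for these
operators. The weak type $(1,1)$ of $R_j$ is due to Li, Sj\"ogren and
Wu~\cite{LSW}; see~\cite{LS} for higher orders and~\cite{Mu} for a
dimension-free bound. Hardy spaces for locally doubling measures were
developed in~\cite{CMM}. Recently, Bui and Ly~\cite{BL} introduced a Hardy
space $H^1(\mu)$ whose atoms annihilate
\[
 \cP=\operatorname{span}_{\mathbb C}\{1,x_2,\dots,x_n\},
\]
and proved in \cite[Theorem 3.3]{BL} that, for $1<p<\infty$,
\begin{equation}\label{eq:main}
\begin{aligned}
 \|R_jf\|_{L^1(\mu)}+\|R_j^*f\|_{L^1(\mu)}&\lesssim\|f\|_{H^1(\mu)},\\
 \|R_jf\|_{L^p(\mu)}+\|R_j^*f\|_{L^p(\mu)}&\lesssim\|f\|_{L^p(\mu)}.
\end{aligned}
\end{equation}
Theirs is the only proof of the first estimate that we know. It bounds the
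gradients of the kernels near the diagonal and shows that certain first
and second derivatives are integrable at infinity. It then treats three
regions in turn, with a separate argument for $R_1$. The second estimate is
deduced by interpolation through an auxiliary atomic space.

Our purpose is to give a simpler proof of \eqref{eq:main}; see
Theorem~\ref{thm:main}. We work on the dual side. Suppose that $|h|\le1$
and that $h$ vanishes on the double of a ball $B$ of radius $r\le1$. Put
$w=\cL^{-1/2}h$. On $B$, both $D^2w$ and $\cL w=\cL^{1/2}h$ are controlled
by the same integral,
\[
 \int_0^\infty\min\{1,t/r^2\}\,\frac{dt}{t^{3/2}}=\frac4r.
\]
Hence so is $2\partial_1w=-\cL w-\Delta w$. By Taylor's formula, $w$ and
its first derivatives are then within $O(1)$ of $\cP$ on $B$. This handles
all the transforms and their adjoints at once. The proof needs no theory of
$H^1(\mu)$ beyond the definition, and the only result from singular
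integral theory that it quotes is Mikhlin's multiplier theorem.

The accompanying results of~\cite{BL} can be shortened too. For the
optimality of $\cP$, Bessel asymptotics are replaced by the continuity of
the Fourier transform of an integrable function
(Theorem~\ref{thm:sharp}). For duality, the bounded approximation of BMO
functions comes from the substitution $x_k\mapsto R\sin(x_k/R)$
(Lemma~\ref{lem:pairing}). Interpolation needs no auxiliary space
(Theorem~\ref{thm:interp}). For commutators, we split the symbol into a
Lipschitz function and a Euclidean BMO function (Theorem~\ref{thm:comm}).
We do not revisit the example in \cite[Theorem 3.5]{BL}, whose proof is
already short. No result of~\cite{BL} is used.

The theorems below are those of Bui and Ly, and several ideas are borrowed.
They already use the equation to control a derivative in the drift
direction, through an integration by parts in time in the kernel of $R_1$
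\cite[Lemma 3.2]{BL}. Splitting a bounded function into near and far parts
is the classical way to prove $L^\infty$--BMO bounds
\cite[Chapter IV]{S2}. The semigroup formula for $\cL^{1/2}$ and
conjugation by exponentials are standard, and appear for this operator
in~\cite{BL,Mu}. Creating cancellation with an operator invertible on $L^p$
is taken from~\cite{BL}; compare~\cite{MMV}. The duality argument for
finite atomic norms follows~\cite{MSV,BL}. The stopping time in
Theorem~\ref{thm:JN} is that of~\cite{JN}, and the lower bound for
commutators uses the median method of~\cite{LOR}, as does~\cite{BL}.

Section~\ref{sec:spaces} treats the function spaces, and
Section~\ref{sec:riesz} the Riesz transforms. For \eqref{eq:main}, the
reader needs only Section~\ref{sec:atoms} and can then go directly to
Section~\ref{sec:riesz}. Commutators are considered in
Section~\ref{sec:comm}, and general drifts in Section~\ref{sec:general}.

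We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ and $\fint_E$ for a
$\mu$-average. Convolutions and Fourier transforms refer to Lebesgue
measure. Constants implied by $\lesssim$ and $\simeq$ may depend on $n$,
on the exponents and on the bound $b$ for the radii.

\section{Atomic Hardy spaces and BMO spaces}\label{sec:spaces}

\subsection{Atomic Hardy spaces}\label{sec:atoms}

\begin{definition}
Let $1<q\le\infty$ and $b>0$. A \emph{$(q,b)$-atom} is a function $a$,
supported in a ball $B$ of radius $r_B\le b$, such that
$\|a\|_q\le\mu(B)^{1/q-1}$ and $\langle a,P\rangle=0$ for all $P\in\cP$.
The space $H^{1,q}_b$ consists of the sums $f=\sum_k\lambda_ka_k$ in
$L^1(\mu)$, where the $a_k$ are $(q,b)$-atoms and
$\sum_k|\lambda_k|<\infty$. The norm of $f$ is the infimum of
$\sum_k|\lambda_k|$ over these representations.
\end{definition}

These spaces coincide (Theorem~\ref{thm:duality}), and $H^1(\mu)$ denotes
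any of them. We shall prove \eqref{eq:main} for each of them directly.

On sets of bounded diameter, $e^{2x_1}$ is constant up to a bounded factor.
There $\mu$ is doubling, and $\mu$-averages of nonnegative functions are
comparable to Lebesgue averages. If $w$ is smooth on $B=B(c,r)$, Taylor's
formula with $P(x)=w(c)+\sum_{k\ge2}\partial_kw(c)(x_k-c_k)$ gives
\begin{equation}\label{eq:taylor}
 \inf_{P\in\cP}\sup_B|w-P|
 \lesssim r\sup_B|\partial_1w|+r^2\sup_B|D^2w|.
\end{equation}

\subsection{The John--Nirenberg inequality}

For $g\in L^1_\loc$, set
\[
 \|g\|_{*,b}=\sup_{r_B\le b}\ \inf_{P\in\cP}\fint_B|g-P|,
 \qquad \|g\|_*=\|g\|_{*,1},
\]
and let $\BMO(\mu)=\{g:\|g\|_*<\infty\}$. These seminorms are translation
invariant and vanish exactly on $\cP$. The dual of $L^1(B,\mu)/\cP$
consists of the bounded functions on $B$ that annihilate $\cP$, so
\begin{equation}\label{eq:norming}
 \|g\|_{*,b}=\sup\{|\langle a,g\rangle|:\ a\text{ is an $(\infty,b)$-atom}\}.
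\end{equation}

Let $E$ be a ball or cube of bounded diameter, and let $\Pi_E$ be the
orthogonal projection of $L^2(E,\mu)$ onto $\cP$. By rescaling and the
equivalence of norms on $\cP$, we have
$\sup_E|\Pi_Ef|^2\lesssim\fint_E|\Pi_Ef|^2=\fint_Ef\,\overline{\Pi_Ef}$.
Thus $\Pi_E$ extends to $L^1(E,\mu)$, and
\begin{equation}\label{eq:proj}
 \sup_E|\Pi_Ef|\lesssim\fint_E|f|.
\end{equation}
In particular, the choice $P=\Pi_Bg$, which is the one made in~\cite{BL},
defines an equivalent seminorm.

\begin{lemma}\label{lem:smooth}
Let $\eta\in C_c^\infty(B(0,b/2))$ be radial with $\int\eta\,dx=1$, and let
$G=\eta*g$. Then
\[
 \|\partial_1G\|_\infty+\|D^2G\|_\infty+\sup_x\fint_{B(x,b/2)}|g-G|
 \le C_{\eta,b}\|g\|_{*,b}.
\]
Consequently, the seminorms $\|\cdot\|_{*,b}$, $b>0$, are all equivalent.
\end{lemma}

\begin{proof}
Every $P\in\cP$ satisfies $\eta*P=P$, $\partial_1P=0$ and $D^2P=0$. To
estimate the three quantities at $x$, we may therefore subtract an element
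of $\cP$ and assume that $\fint_{B(x,b)}|g|\lesssim\|g\|_{*,b}$. Then $G$
and its derivatives are $O(\|g\|_{*,b})$ on $B(x,b/2)$, which proves the
inequality. On a ball with radius between $b$ and a fixed $b'>b$, apply
\eqref{eq:taylor} to $G$, and estimate $g-G$ by covering the ball with
boundedly many balls of radius $b/2$. This gives
$\|g\|_{*,b'}\lesssim\|g\|_{*,b}$.
\end{proof}

\begin{theorem}\label{thm:JN}
There are $C,c>0$ such that, for every ball or cube $E$ of diameter at most
$2b$, every $g$ with $\|g\|_*\le1$ and every $\lambda>0$,
\[
 \mu\{x\in E:|g-\Pi_Eg|>\lambda\}\le Ce^{-c\lambda}\mu(E).
\]
Hence $\fint_E|g-\Pi_Eg|^s\lesssim1$ for $1\le s<\infty$.
\end{theorem}

\begin{proof}
Let $Q$ range over the cubes of side at most $2b$, and put
\[
 \Phi(\lambda)=\sup_Q\mu(Q)^{-1}\mu\{x\in Q:|g-\Pi_Qg|>\lambda\}\le1.
\]
By Lemma~\ref{lem:smooth} and \eqref{eq:proj}, $\fint_Q|g-\Pi_Qg|\le K$ for
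a constant $K$. Let $Q_i$ be the maximal dyadic subcubes of $Q$ on which
the average of $|g-\Pi_Qg|$ exceeds $2K$. Their total measure is at most
$\mu(Q)/2$, and $|g-\Pi_Qg|\le2K$ a.e.\ outside them. By maximality,
doubling and \eqref{eq:proj}, the polynomial
$\Pi_{Q_i}g-\Pi_Qg=\Pi_{Q_i}(g-\Pi_Qg)$ is bounded on $Q_i$ by a constant
$K'\ge2K$. Hence $\Phi(\lambda+K')\le\Phi(\lambda)/2$, which proves the
result for cubes. If $Q$ is circumscribed about a ball $B$, then
$\Pi_Bg-\Pi_Qg$ is $O(1)$ on $B$ by \eqref{eq:proj}, so the result holds
for balls too.
\end{proof}

\subsection{Hardy--BMO duality}

By Theorem~\ref{thm:JN} and H\"older's inequality,
$|\langle a,g\rangle|\lesssim\|g\|_*$ for every $(q,b)$-atom $a$. The
difficulty is to show that an atomic series can be paired with $g$ term by
term.

\begin{lemma}\label{lem:pairing}
Let $f=\sum_k\lambda_ka_k$ be a decomposition into $(q,b)$-atoms. Suppose
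that $f$ has compact support and lies in $L^s(\mu)$ for some $s>1$. Then
$\langle f,g\rangle=\sum_k\lambda_k\langle a_k,g\rangle$ for all
$g\in\BMO(\mu)$. In particular,
$|\langle f,g\rangle|\lesssim\|f\|_{H^{1,q}_b}\|g\|_*$.
\end{lemma}

\begin{proof}
The identity holds for bounded $g$. By dominated convergence in $k$, it
passes to the limit along any sequence which is bounded in $\BMO(\mu)$ and
converges in $L^p_\loc$ for all $p<\infty$. The radial mollifications of
$g$ form such a sequence, by translation invariance and
Theorem~\ref{thm:JN}. By Lemma~\ref{lem:smooth}, we may thus assume that
$g$ is smooth, with $\partial_1g$ and $D^2g$ bounded. Then
$|\nabla g(y)|\le C_g(1+|y|)$. For $R\ge1$, define
\[
 g_R(x)=g(y),\qquad y=\bigl(R\sin(x_1/R),\dots,R\sin(x_n/R)\bigr).
\]
Each $g_R$ is bounded, and $g_R\to g$ locally uniformly as $R\to\infty$.
Since $|y|\le\sqrt n\,R$, the quantities
\[
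 |\partial_1g_R(x)|\le|\partial_1g(y)|,\qquad
 |D^2g_R(x)|\lesssim|D^2g(y)|+R^{-1}|\nabla g(y)|
\]
are bounded uniformly in $x$ and $R$. So $\sup_R\|g_R\|_*<\infty$ by
\eqref{eq:taylor}, and the identity holds for $g$.
\end{proof}

\begin{theorem}\label{thm:duality}
The spaces $H^{1,q}_b$, $1<q\le\infty$, $b>0$, coincide with equivalent
norms. The pairing $\langle\cdot,\cdot\rangle$, defined first on finite
sums of atoms, identifies their dual with $\BMO(\mu)/\cP$, with equivalent
norms. For $q<\infty$, restricting to finite decompositions gives an
equivalent norm on the span of the $(q,b)$-atoms.
\end{theorem}

\begin{proof}
Fix $q<\infty$ and $b$. Let $V$ be the span of the $(q,b)$-atoms, which is
dense in $H^{1,q}_b$. Let $\Lambda$ be a linear functional on $V$ with
$|\Lambda a|\le1$ for all atoms $a$. For each open ball $B$ of radius $b$,
some $g_B\in L^{q'}(B)$ represents $\Lambda$ on the functions in $L^q(B)$
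that annihilate $\cP$. On $B\cap B'$, the difference $g_B-g_{B'}$ therefore
agrees with an element of $\cP$. Such an element is determined by its
values on any nonempty open set, and $\R^n$ is simply connected. By
monodromy, we can add an element of $\cP$ to each $g_B$ so that they agree
on all overlaps. Thus $\Lambda=\langle\cdot,g\rangle$ on $V$ for a single
function $g$, and $\|g\|_{*,b}\le1$ by \eqref{eq:norming}.

Together with Lemma~\ref{lem:pairing}, this identifies the dual of
$H^{1,q}_b$. It also gives $|\Lambda f|\lesssim\|f\|_{H^{1,q}_b}$ for
$f\in V$. By the Hahn--Banach theorem, the supremum of $|\Lambda f|$ over
these $\Lambda$ is the finite atomic norm of $f$. This proves the last
assertion.

Finally, let $c\le b$, and let $\mathcal K$ be the convex hull of the
$(\infty,c)$-atoms. By \eqref{eq:norming} and the duality just proved, a
continuous functional on $H^{1,q}_b$ that is bounded by $1$ on $\mathcal K$
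has norm at most a constant $C$. By Hahn--Banach, the closure of
$C\mathcal K$ contains the unit ball of $H^{1,q}_b$. Successive
approximation then writes each $f$ in this ball as
$\sum_{k\ge0}2^{-k}f_k$ with $f_k\in C\mathcal K$. Hence
$\|f\|_{H^{1,\infty}_c}\le2C$. The reverse inclusion is trivial, so
$H^{1,q}_b=H^{1,\infty}_c$ whenever $q<\infty$ and $c\le b$. It follows
that all the spaces coincide.
\end{proof}

\subsection{Interpolation theorems}

\begin{theorem}\label{thm:interp}
Let $T$ be sublinear and bounded on $L^2(\mu)$.
\begin{enumerate}
\item[(i)] If $T$ is bounded from $H^1(\mu)$ to $L^1(\mu)$, then it is
bounded on $L^p(\mu)$ for $1<p<2$.
\item[(ii)] If $T$ is linear and $\|Tg\|_*\lesssim\|g\|_\infty$ for bounded
$g\in L^2(\mu)$, then it is bounded on $L^p(\mu)$ for $2<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\tau f(x)=e^{-2}f(x-e_1)$ and $S=I-\tau$. The operator $\tau$
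preserves moments against $\cP$. Its norm on $L^q(\mu)$ is $e^{2/q-2}$, so
$S$ is inverted by its Neumann series when $q>1$.

Fix $1<q<2$, $f\in L^q(\mu)\cap L^2(\mu)$ and $\lambda>0$. Among the dyadic
cubes of side at most $1$, select the maximal $Q$ with
$\fint_Q|f|^q>\lambda^q$. Put $h_Q=f\mathbf 1_Q$ if $Q$ has side $1$, and
$h_Q=(f-\Pi_Qf)\mathbf 1_Q$ otherwise. By \eqref{eq:proj} and maximality,
$\sum_Qh_Q$ converges in $L^2(\mu)$, and $g=f-\sum_Qh_Q$ satisfies
$|g|\lesssim\lambda$ and $\|g\|_q\lesssim\|f\|_q$. For a unit cube, $Sh_Q$
is a multiple of an atom. For a smaller cube, both $h_Q$ and $\tau h_Q$
are. In either case,
\[
 \|Sh_Q\|_{H^1(\mu)}\lesssim\mu(Q)\Bigl(\fint_Q|f|^q\Bigr)^{1/q}
 \le\lambda^{1-q}\int_Q|f|^q\,d\mu.
\]
Therefore
\[
 \mu\{|TSf|>\lambda\}
 \lesssim\lambda^{-2}\|g\|_2^2+\lambda^{-1}\sum_Q\|Sh_Q\|_{H^1(\mu)}
 \lesssim\lambda^{-q}\|f\|_q^q.
\]
Thus $T=(TS)S^{-1}$ is of weak type $(q,q)$ for every $1<q<2$, and
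Marcinkiewicz's theorem applies.

(ii) Let $h\in L^2(\mu)$ have compact support and annihilate $\cP$. For
bounded $g\in L^2(\mu)$, Lemma~\ref{lem:pairing} gives
$|\langle T^*h,g\rangle|=|\langle h,Tg\rangle|
\lesssim\|h\|_{H^1(\mu)}\|g\|_\infty$. So
$\|T^*h\|_1\lesssim\|h\|_{H^1(\mu)}$. The proof of (i) used the endpoint
hypothesis only for such $h$, so it applies to $T^*$. Now take adjoints.
\end{proof}

\section{Riesz transforms on Hardy and BMO spaces}\label{sec:riesz}

With $\gamma(z)=(4\pi)^{-n/2}e^{-|z|^2/4}$, the heat semigroup is
\begin{equation}\label{eq:heat}
 e^{-t\cL}\varphi(x)=\int\varphi(x+2te_1+\sqrt t\,z)\,\gamma(z)\,dz.
\end{equation}
Multiplication by $e^{x_1}$ conjugates $\cL$ to $1-\Delta$. For
$\varphi\in C_c^\infty(\R^n)$, the integrals in the spectral formulas
\begin{equation}\label{eq:powers}
 \cL^{-1/2}\varphi=\frac1{\sqrt\pi}\int_0^\infty e^{-t\cL}\varphi\,
 \frac{dt}{t^{1/2}},\qquad
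 \cL^{1/2}\varphi=\frac1{2\sqrt\pi}\int_0^\infty(\varphi-e^{-t\cL}\varphi)\,
 \frac{dt}{t^{3/2}}
\end{equation}
therefore converge locally uniformly, together with all their derivatives.

\begin{lemma}\label{lem:fourier}
If $\varphi\in C_c^\infty(\R^n)$, then $\cL^{-1/2}\varphi$ is bounded.
Moreover, $R_u$ and $R_u^*$ are bounded on $L^p(\mu)$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
The operator $e^{\theta x_1}\cL e^{-\theta x_1}$ has symbol
$\sigma_\theta(\xi)=|\xi|^2+2i(\theta-1)\xi_1+\theta(2-\theta)$. For
$0<\theta<2$, \eqref{eq:powers} and Fubini's theorem give
\begin{equation}\label{eq:fourier}
 e^{\theta x_1}\cL^{-1/2}\varphi(x)=(2\pi)^{-n}\int
 \sigma_\theta(\xi)^{-1/2}\,(e^{\theta x_1}\varphi)^\wedge(\xi)\,
 e^{ix\cdot\xi}\,d\xi.
\end{equation}
For $\theta$ near $0$ or $2$ we have
$|\sigma_\theta(\xi)|^{-1/2}\le|\xi_1|^{-1/2}$, which is locally
integrable. By dominated convergence, \eqref{eq:fourier} also holds for
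$\theta=0,2$, with an absolutely convergent integral. The case $\theta=0$
gives the first assertion.

For $\theta=2/p$, the isometry $f\mapsto e^{\theta x_1}f$ from $L^p(\mu)$
onto $L^p(dx)$ turns $R_u$ and $R_u^*$ into the Fourier multipliers
\begin{equation}\label{eq:symbols}
 (iu\cdot\xi-\theta u_1)\,\sigma_\theta^{-1/2}
 \quad\text{and}\quad
 -(iu\cdot\xi+(2-\theta)u_1)\,\sigma_\theta^{-1/2}.
\end{equation}
Since $\operatorname{Re}\sigma_\theta\gtrsim1+|\xi|^2$, each of these
functions $m$ satisfies
$|\partial^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{-|\alpha|}$ for all
$\alpha$. By Mikhlin's theorem \cite[Chapter IV, \S3]{S1}, such a
multiplier is bounded on $L^p(dx)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $B$ be a ball of radius $r\le b$. Let $h\in C_c^\infty(\R^n)$ vanish on
$2B$ and satisfy $|h|\le1$. Then $w=\cL^{-1/2}h$ satisfies
\[
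 |D^2w|+|\partial_1w|\lesssim1/r\quad\text{on }B.
\]
\end{lemma}

\begin{proof}
Let $x\in B$. By assumption, $|h(x+y)|\le\min\{1,|y|^2/r^2\}$ for all $y$.
If $t\le r^2$, then $|2te_1+\sqrt t\,z|^2\lesssim t(1+|z|^2)$. Also,
applying $tD^2$ to \eqref{eq:heat} merely replaces $\gamma$ by $D^2\gamma$.
Hence, for all $t>0$,
\[
 |e^{-t\cL}h(x)|+t\,|D^2e^{-t\cL}h(x)|\lesssim\min\{1,t/r^2\}.
\]
Since $\cL w=\cL^{1/2}h$ and $h(x)=0$, the two formulas \eqref{eq:powers}
give
\[
 |D^2w(x)|+|\cL w(x)|
 \lesssim\int_0^\infty\min\{1,t/r^2\}\,\frac{dt}{t^{3/2}}=\frac4r.
\]
Finally, $2\partial_1w=-\cL w-\Delta w$.
\end{proof}

Let $T$ be $R_u$ or $R_u^*$. For $g\in C_c^\infty(\R^n)$, the function
$T^*g$ is bounded, by Lemma~\ref{lem:fourier} applied to $g$ and
$\partial_ug$. So $\langle Tf,g\rangle=\langle f,T^*g\rangle$ defines $Tf$
as a distribution for every $f\in L^1(\mu)$. This agrees with the usual
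definition when $f$ also lies in some $L^p(\mu)$, $1<p<\infty$.

\begin{theorem}\label{thm:main}
Let $T$ be $R_u$ or $R_u^*$. For all $1<q\le\infty$, $b>0$ and
$1<p<\infty$,
\[
 \|Tf\|_1\lesssim\|f\|_{H^{1,q}_b},\qquad \|Tf\|_p\lesssim\|f\|_p.
\]
\end{theorem}

\begin{proof}
The second estimate is in Lemma~\ref{lem:fourier}. For the first we may
assume $q<\infty$, since $(\infty,b)$-atoms are $(2,b)$-atoms. Let $a$ be a
$(q,b)$-atom with ball $B$, and let $g\in C_c^\infty(\R^n)$ with $|g|\le1$.
Using a smooth cutoff, write $g=g_0+h$ with $|g_0|,|h|\le1$, where $g_0$ is
supported in $3B$ and $h$ vanishes on $2B$. Then
\[
 |\langle a,T^*g_0\rangle|\lesssim\|a\|_q\|g_0\|_{q'}
 \le\bigl(\mu(3B)/\mu(B)\bigr)^{1/q'}\lesssim1.
\]
By \eqref{eq:adjoint}, $T^*h$ is a linear combination of $w=\cL^{-1/2}h$
and $\partial_uw$, with bounded coefficients. By Lemma~\ref{lem:key},
$\partial_uw$ is within $O(1)$ of a constant on $B$. By the same lemma and
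\eqref{eq:taylor}, $w$ is within $O(1)$ of an element of $\cP$ on $B$.
Since $a$ annihilates $\cP$ and $\|a\|_1\le1$, we get
$|\langle a,T^*h\rangle|\lesssim1$. Taking the supremum over $g$ gives
$\|Ta\|_1\lesssim1$.

If $f=\sum_k\lambda_ka_k$ is an atomic decomposition, then
$\sum_k\lambda_kTa_k$ converges in $L^1(\mu)$, with norm
$O(\sum_k|\lambda_k|)$. Its sum is $Tf$, because $T^*g$ is bounded for
every test function $g$.
\end{proof}

For $g\in L^\infty(\mu)$, let $Tg\in\BMO(\mu)/\cP$ represent the functional
$f\mapsto\langle T^*f,g\rangle$ on $H^1(\mu)$. This agrees with the usual
$Tg$ modulo $\cP$ when $g\in L^2(\mu)$. Theorems~\ref{thm:duality}
and~\ref{thm:main} give the other endpoint.

\begin{theorem}\label{thm:bmo}
For $g\in L^\infty(\mu)$, we have
$\|R_ug\|_*+\|R_u^*g\|_*\lesssim\|g\|_\infty$.
\end{theorem}

We now show that none of the cancellation conditions can be dropped.

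\begin{theorem}\label{thm:sharp}
If $a\in C_c^\infty(\R^n)$ and $R_1a\in L^1(\mu)$, then $a$ annihilates
$\cP$. Hence, for every proper subspace $\mathcal Q$ of $\cP$ and every
ball $B$, there is $a\in C_c^\infty(B)$ which annihilates $\mathcal Q$ and
satisfies $|a|\le\mu(B)^{-1}$, but $R_1a\notin L^1(\mu)$.
\end{theorem}

\begin{proof}
Let $A=(e^{2x_1}a)^\wedge$. By \eqref{eq:fourier} with $\theta=2$, the
Fourier transform of the integrable function $e^{2x_1}R_1a$ is
\[
 (i\xi_1-2)(|\xi|^2+2i\xi_1)^{-1/2}A(\xi),\qquad\xi\ne0.
\]
It must extend continuously to the origin. Its boundedness forces
$A(0)=0$. For $k\ge2$, its value at $se_k$ is $-2A(se_k)/|s|$, which tends
to $\mp2\partial_kA(0)$ as $s\to0^\pm$. So $\partial_kA(0)=0$. These
conditions say that $a$ annihilates $\cP$. For the second assertion, note
that the moments against $1,x_2,\dots,x_n$ are linearly independent on
$C_c^\infty(B)$. So some $a$ annihilates $\mathcal Q$ but not $\cP$, and we
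normalize it.
\end{proof}

\section{Commutators of local BMO functions and Riesz transforms}
\label{sec:comm}

Define $\|\beta\|_\loc$ like $\|\beta\|_*$, with the constants in place of
$\cP$. For a symbol $\beta$ that is only locally integrable, the commutator
$[\beta,T]$ is understood as usual: on bounded functions of compact
support, it is given by its kernel away from their support.

\begin{theorem}\label{thm:comm}
Let $1<p<\infty$ and $\beta\in L^1_\loc$, and let $T$ be $R_u$ or $R_u^*$.
Then $[\beta,T]$ is bounded on $L^p(\mu)$ if and only if
$\|\beta\|_\loc<\infty$, and its norm is comparable to $\|\beta\|_\loc$.
\end{theorem}

We quote two classical facts. First, suppose that $m$ is a symbol of order
$-d$, that is,
$|\partial^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{-d-|\alpha|}$ for all
$\alpha$. If $d=0$, then $m$ defines a Calder\'on--Zygmund operator. If
$d=1$, then its kernel is an integrable function which is $O(|z|^{1/2-n})$.
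See \cite[Chapter VI, \S4]{S2}. Second, the commutator of a
Calder\'on--Zygmund operator with $\beta_0\in\BMO(dx)$ has norm
$O(\|\beta_0\|_{\BMO(dx)})$ on $L^p(dx)$; see \cite{CRW} and
\cite[\S3.5]{G}.

\begin{proof}
Conjugating by $e^{2x_1/p}$, we may work on $L^p(dx)$ and replace $T$ by a
multiplier $m$ from \eqref{eq:symbols}. Its kernel $H$ is real. Repeat the
proof of Lemma~\ref{lem:smooth} with the constants in place of $\cP$. It
shows that changing the bound on the radii gives a seminorm equivalent to
$\|\cdot\|_\loc$, and that $G=\eta*\beta$ satisfies
\[
 \|\nabla G\|_\infty+\sup_x\fint_{B(x,1/2)}|\beta-G|\lesssim\|\beta\|_\loc.
\]
Treating small and large balls separately, we get
$\|\beta-G\|_{\BMO(dx)}\lesssim\|\beta\|_\loc$. This controls
$[\beta-G,T]$. Each $z_kH$ has a Fourier transform of order $-1$, so it is
integrable. Since $G(x)-G(y)=(x-y)\cdot\int_0^1\nabla G(y+s(x-y))\,ds$,
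Young's inequality bounds the norm of $[G,T]$ by $C\|\nabla G\|_\infty$.

Conversely, let $[\beta,T]$ have norm $N$. We may assume that $\beta$ is
real. The function $m$ is the sum of $\pm iu\cdot\xi/|\xi|$, a bounded
function of compact support, and a symbol of order $-1$. Hence
$H(z)=\mp c_n(u\cdot z)|z|^{-n-1}+O(|z|^{1/2-n})$ near the origin. Let
$B=B(c,r)$ and $B'=B(c-3ru,r)$. If $r$ is below a fixed threshold, then
$H(x-y)$ has constant sign and modulus $\gtrsim r^{-n}$ for $x\in B$,
$y\in B'$. Let $M$ be a Lebesgue median of $\beta$ on $B'$, and put
$E_\pm=\{y\in B':\pm(\beta(y)-M)\le0\}$, so that $|E_\pm|\ge|B'|/2$. If
$x\in B$ and $\pm(\beta(x)-M)\ge0$, then
$|[\beta,T]\mathbf 1_{E_\pm}(x)|\gtrsim|\beta(x)-M|$. Therefore
$\int_B|\beta-M|^p\,dx\lesssim N^p|B|$, and $\|\beta\|_\loc\lesssim N$.
\end{proof}

\section{General Laplacians with drift}\label{sec:general}

For $v\ne0$, define atoms, Hardy spaces and BMO spaces as before, using
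$\mu_v$ and the space $\cP_v$ of affine functions $P$ with
$v\cdot\nabla P=0$. We recover \cite[Theorem 5.1]{BL}.

\begin{theorem}
Theorems \ref{thm:JN}, \ref{thm:duality}, \ref{thm:interp}, \ref{thm:main},
\ref{thm:bmo} and \ref{thm:comm} hold with $\mu_v$, $\cP_v$ and
$\partial_j\cL_v^{-1/2}$ in place of $\mu$, $\cP$ and $R_u$. The constants
may also depend on $v$.
\end{theorem}

\begin{proof}
Let $O$ be orthogonal with $Ov=|v|e_1$. The substitution $z=|v|Ox$ turns
$\cL_v$, $\mu_v$ and $\cP_v$ into $|v|^2\cL$, $|v|^{-n}\mu$ and $\cP$. It
turns $\partial_j\cL_v^{-1/2}$ into $R_u$ with $u=Oe_j$, and multiplies
radii by $|v|$. Our results hold for every $u$ and every bound on the
radii, so they transfer.
\end{proof}

\end{document}
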